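\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\SP}{SP}

\title{\bf Global Coordinates for Santal\'o Patches}
\author{Claude}
\date{Autonomous unpublished manuscript}

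\begin{document}
\maketitle

\begin{abstract}
\noindent Pavlov and Telen showed that the Santal\'o points of the fibers of a linear projection of the orthant form a semi-algebraic set, made of patches with irreducible Zariski closures. We give a short, self-contained proof. On each cell of the chamber complex, the dual volume is a positive sum of reciprocal monomials. Its gradient completes the projection to an analytic coordinate system on the whole open orthant, in which the patch is a convex subset of a coordinate subspace. The theorem is read off from these coordinates.
\end{abstract}

{\small \noindent {\bf Keywords}: Santal\'o points, dual volume, chamber complex, semi-algebraic sets\\
{\bf MSC}: 52B11, 52A40, 14P10}

\section{Introduction}\label{sec:1}

This note concerns the motion of the Santal\'o point of a polytope whose facets are moved in parallel. We begin by fixing notation, following \cite{PT}. Let $A\in\R^{d\times n}_{\geq 0}$ have rank $d<n$ and no zero column, and put $m=n-d$. The columns of $A$ span a cone $\cone(A)$ with interior $\pos(A)=A\cdot\R^n_{>0}$. For $b\in\pos(A)$, consider the $m$-dimensional polytope
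\[ P_b\,=\,\{x\in\R^n_{\geq0}\,:\,Ax=b\},\quad\text{with relative interior}\quad P_b^+\,=\,P_b\cap\R^n_{>0}. \]
The polar dual of $Q\subset\R^m$ is $Q^\circ=\{z:\langle z,y\rangle\leq1\text{ for all }y\in Q\}$. Identifying $\ker A$ with $\R^m$, we obtain the \emph{dual volume} $V(x)=\vol_m(P_{Ax}-x)^\circ$ for $x\in\R^n_{>0}$. A different identification only rescales $V$. The \emph{Santal\'o point} $x^*(b)$ is the unique minimizer of $V$ on $P_b^+$; we will reprove its existence and uniqueness. The \emph{Santal\'o patchwork} is $\SP(A)=x^*(\pos(A))$.

For $\sigma\subset[n]$, let $A_\sigma$ consist of the columns indexed by $\sigma$, with $\cone(A_\emptyset)=\{0\}$. The \emph{chamber} $C_b$ of $b\in\cone(A)$ is the intersection of all cones $\cone(A_\sigma)$ that contain $b$. Chambers of dimension $d$ are \emph{cells}. To a cell $C$ we attach
\[ C^+=C\cap\pos(A),\qquad \cV_C=\{I\subset[n]\,:\,|I|=m,\ C\subset\cone(A_{[n]\setminus I})\},\qquad \cF_C=\bigcup_{I\in\cV_C}I. \]
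For $I\in\cV_C$, the number $a_I=|\det A_{[n]\setminus I}|$ is positive, since $\dim C=d$. With $x_I=\prod_{i\in I}x_i$, set
\begin{equation}\label{eq:VC}
V_C(x)\,=\,\sum_{I\in\cV_C}\frac{a_I}{x_I}\,=\,\frac{\alpha_C(x)}{x_{\cF_C}}.
\end{equation}
The numerator $\alpha_C$ is the \emph{adjoint polynomial}. Let $B$ be an $n\times m$ matrix whose columns are a basis of $\ker A$, and let $B_\sigma$ consist of its rows indexed by $\sigma$. The equations of interest are
\begin{equation}\label{eq:crit}
B_{\cF_C}^T\cdot\left(\frac{\partial_{x_i}\alpha_C}{\alpha_C}-\frac1{x_i}\right)_{i\in\cF_C}=\,0
\qquad\text{on}\quad U_C=\{x\in\C^n:\alpha_C(x)\,x_{\cF_C}\neq0\}.
\end{equation}
The left side is $B^T\nabla V_C/V_C$, so \eqref{eq:crit} is equivalent to $B^T\nabla V_C=0$ on $U_C$. Let $\cX_C^\circ\subset U_C$ be the solution set. Note that $\R^n_{>0}\subset U_C$. The \emph{Santal\'o patch} of $C$ is the basic semi-algebraic set
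\[ S_C\,=\,\{x\in\R^n_{>0}\,:\,Ax\in C\text{ and }x\in\cX_C^\circ\}. \]
Write $\cX_C$ and $X_C$ for the Zariski closures of $\cX_C^\circ$ and $S_C$ in $\C^n$. The following statement collects Proposition 3.2, Corollary 3.3 and Theorems 4.1 and 4.4 of \cite{PT}.

\begin{theorem}[Pavlov--Telen]\label{thm:main}
Let $A$ be as above, and let $C$ be any cell.
\begin{enumerate}[label={\rm(\roman*)},itemsep=0pt]
\item The map $x^*$ restricts to a homeomorphism $C^+\to S_C$. In particular, $\dim S_C=d$.
\item The map $x^*:\pos(A)\to\SP(A)$ is a homeomorphism, and $\SP(A)$ is the union of the patches of all cells.
\item The patch variety $X_C$ is an irreducible component of $\cX_C$, of dimension $d$.
\item For $b\in C^+$, each of $\SP(A)$, $S_C$, $X_C$, $\cX_C^\circ$ and $\cX_C$ meets $P_b^+$ exactly in $x^*(b)$.
\end{enumerate}
\end{theorem}

\begin{example}[$d=2$, $n=4$]\label{ex:run}
We borrow $A=\left(\begin{smallmatrix}1&1&1&1\\0&1&2&3\end{smallmatrix}\right)$ from \cite[Example 3.5]{PT}. Its cells are $C_k=\{(k-1)b_1\leq b_2\leq kb_1\}$ for $k=1,2,3$. The fibers over $\inte C_1$ are triangles, and those over $\inte C_2$ are quadrilaterals. The sums \eqref{eq:VC} are
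\[ V_{C_1}=\frac3{x_2x_3}+\frac2{x_2x_4}+\frac1{x_3x_4},\qquad V_{C_2}=\frac3{x_2x_3}+\frac2{x_2x_4}+\frac2{x_1x_3}+\frac1{x_1x_4}. \]
Each summand is convex on all of $\R^4_{>0}$, whichever cell $Ax$ lies in.
\end{example}

That last observation drives our proof. We leave $V_C$ as a sum and use it on the entire orthant, even where it is no longer the dual volume. Differentiating term by term shows that $x\mapsto(Ax,B^T\nabla V_C(x))$ is a coordinate system on $\R^n_{>0}$. In these coordinates, $S_C$ is $C^+\times\{0\}$. Boundary points of $C$, where the fibers degenerate, need no separate treatment.

The proof in \cite{PT} draws on several outside results. The formula for $V$ is obtained from the invariance of the combinatorial type of $P_b$ inside a chamber, a residue computation for canonical forms of positive geometries, and a passage to the limit at $\partial C$. Parts (i) and (ii) use the strict convexity theorem in \cite{MW} and local implicit functions. Part (iii) uses a theorem on parametrized systems \cite[Theorem A.14.1]{SW}. We need none of those outside results. Apart from basic facts on polytopes and dimension, our tools are the inverse function theorem and the identity theorem for analytic functions. The argument also supplies two points left implicit in \cite{PT}: the critical point is nondegenerate, which strict convexity alone does not imply, and the component in (iii) is the same for all points of $S_C$.

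The note is organized as follows. Section \ref{sec:2} computes $V$ and the Hessian of $V_C$. Section \ref{sec:3} sets up the coordinates and proves (i) and (ii). Section \ref{sec:4} proves (iii) and (iv), and slightly improves the degree bound of \cite{PT} for $X_C$ and $\cX_C$. Section \ref{sec:5} lists two questions. The statistical and numerical results in \cite[Sections 5 and 6]{PT} are not discussed here.

The ingredients have precedents. Cutting the polar into simplices along the normal fan is standard; see \cite{Warren}, \cite[Section 2]{GLX} and \cite[Proposition 2.1]{PT}. For a fixed polygon, Qu \cite[Lemma 3.2]{Qu} proves convexity term by term, as we do. Our coordinates are modeled on the mixed parametrization of exponential families \cite{BN} and the Legendre transform coordinates of Bayer and Lagarias \cite{BL}. Deducing irreducibility from the identity theorem is customary for Nash manifolds \cite[Chapter 8]{BCR}. Continuity of the Santal\'o point is known for all convex bodies \cite[Proposition 1]{KR}, though we do not use this.

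\section{Dual volumes on a cell}\label{sec:2}

We first extract what we need from the definition of a chamber. The \emph{zero set} of $v\in\R^n$ is $\{i:v_i=0\}$.

\begin{lemma}\label{lem:cells}
The cells cover $\cone(A)$. Every cell $C$ has an interior point $b_0$ such that the zero sets of the vertices of $P_{b_0}$ are precisely the members of $\cV_C$.
\end{lemma}

\begin{proof}
Call $b\in\cone(A)$ \emph{generic} if it is in no cone spanned by fewer than $d$ columns. By Carath\'eodory's theorem, a generic $b\in\cone(A_\sigma)$ is a positive combination of $d$ independent columns of $A_\sigma$. Hence $b\in\inte C_b$, and $C_b$ is a cell. Generic points are dense, and the cells are closed and finite in number, so they cover $\cone(A)$.

Write a given cell as $C=C_{b_0}$. Then $b_0\in\cone(A_\sigma)$ if and only if $C\subset\cone(A_\sigma)$. In particular, $b_0$ is generic and lies in $\inte C$. The support of a vertex of $P_{b_0}$ indexes independent columns whose cone contains $b_0$. There must be $d$ of them, so the zero set is in $\cV_C$. Conversely, for $I\in\cV_C$, exactly one point of $P_{b_0}$ vanishes on $I$. That point is a face, hence a vertex. Its zero set has size $m$, so it equals $I$.
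\end{proof}

Thus $P_{b_0}$ is simple, $\cV_C$ lists its vertices and $\cF_C$ its facets. This is how these sets are defined in \cite{PT}, so our notation agrees with the notation there.

\begin{proposition}\label{prop:vol}
There is a constant $\gamma>0$ such that $V(x)=\gamma\,V_C(x)$ for every cell $C$ and every $x\in\R^n_{>0}$ with $Ax\in C$.
\end{proposition}

\begin{proof}
Let $w_1,\ldots,w_n$ be the rows of $B$. The map $y\mapsto x-By$ identifies $P_{Ax}$ with
\[ Q_x\,=\,\{y\in\R^m\,:\,\langle w_i,y\rangle\leq x_i\text{ for all }i\}, \]
and we may take $V(x)=\vol_m Q_x^\circ$. The normal cone at a vertex of a polytope is spanned by the normals of the inequalities that are tight there. These cones cover $\R^m$ and overlap in measure zero \cite[Section 7.1]{Ziegler}. For $P_{b_0}$ from Lemma \ref{lem:cells}, they are the cones $N_I=\cone(w_i:i\in I)$ with $I\in\cV_C$.

Let $Ax\in C$ and $I\in\cV_C$. Since $Ax\in\cone(A_{[n]\setminus I})$, some point of $Q_x$ makes all inequalities indexed by $I$ tight. So for $z=\sum_{i\in I}t_iw_i$ with $t_i\geq0$, the maximum of $\langle z,\cdot\rangle$ on $Q_x$ is $\sum_{i\in I}t_ix_i$. This says that
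\[ Q_x^\circ\cap N_I\,=\,\conv\big(\{0\}\cup\{w_i/x_i:i\in I\}\big),\quad\text{a simplex of volume}\quad\frac{|\det B_I|}{m!\,x_I}. \]
It remains to see that $|\det B_I|/a_I$ is a positive constant independent of $I$. Let $E_I$ be the coordinate projection onto $\R^I$, and take determinants in
\[ \begin{pmatrix}A\\E_I\end{pmatrix}\begin{pmatrix}A^T&B\end{pmatrix}\,=\,\begin{pmatrix}AA^T&0\\ *&B_I\end{pmatrix}. \]
This gives $a_I\,|\det(A^T\ B)|=\det(AA^T)\,|\det B_I|$, as required.
\end{proof}

The next lemma places no condition on $Ax$.

\begin{lemma}\label{lem:hess}
For all $x\in\R^n_{>0}$ and all nonzero $h\in\ker A$, we have $h^T\,\nabla^2V_C(x)\,h>0$.
\end{lemma}

\begin{proof}
Differentiating each term of $V_C(x+th)$ twice at $t=0$ gives
\[ h^T\,\nabla^2V_C(x)\,h\,=\,\sum_{I\in\cV_C}\frac{a_I}{x_I}\left[\Big(\sum_{i\in I}\frac{h_i}{x_i}\Big)^2+\sum_{i\in I}\Big(\frac{h_i}{x_i}\Big)^2\right]. \]
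The sum is nonempty by Lemma \ref{lem:cells}. Each term is positive: $A_{[n]\setminus I}$ is invertible, so a nonzero $h\in\ker A$ cannot vanish on $I$.
\end{proof}

\section{Coordinates for the patchwork}\label{sec:3}

For a cell $C$, define
\[ \Phi_C:\ \R^n_{>0}\,\longrightarrow\,\R^d\times\R^m,\qquad x\,\longmapsto\,\big(Ax,\ B^T\nabla V_C(x)\big). \]
By definition, the patch $S_C$ is $\Phi_C^{-1}(C^+\times\{0\})$.

\begin{proposition}\label{prop:chart}
The map $\Phi_C$ is a real analytic diffeomorphism onto an open set.
\end{proposition}

\begin{proof}
Suppose that $\Phi_C(x)=\Phi_C(x+h)$ with $h\neq0$. Then $h\in\ker A$, the column span of $B$. So the derivative of $t\mapsto V_C(x+th)$ takes the same value at $0$ and $1$, contradicting Lemma \ref{lem:hess}. Likewise, if the Jacobian of $\Phi_C$ at $x$ annihilates $h$, then $Ah=0$ and $B^T\nabla^2V_C(x)\,h=0$. This implies $h^T\nabla^2V_C(x)\,h=0$, so $h=0$. Thus $\Phi_C$ is injective with invertible Jacobian, and the analytic inverse function theorem applies.
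\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(i)} and {\rm(ii)}]
Let $b\in C^+$. We check that $V$ attains a minimum on $P_b^+$. For $x\in P_b^+$, the polytopes $Q_x$ contain $0$ and are translates of each other. Their polars therefore contain a common ball. Also, $Q_x^\circ$ contains every $w_i/x_i$. When $x$ approaches a point of $P_b\setminus P_b^+$, some $x_i$ tends to $0$. That coordinate is not constant on $P_b$, so $w_i\neq0$ and $V(x)\to\infty$. Since $P_b$ is compact and $V=\gamma V_C$ is continuous on $P_b^+$, a minimizer exists.

Any minimizer is a critical point of $V_C$ on $P_b^+$, that is, a solution of $\Phi_C(x)=(b,0)$. By Proposition \ref{prop:chart}, it is unique, and
\begin{equation}\label{eq:key}
x^*(b)\,=\,\Phi_C^{-1}(b,0)\qquad\text{for all }b\in C^+.
\end{equation}
Hence $x^*$ maps $C^+$ continuously onto $S_C$, and the linear map $A$ is its inverse. This is (i). The finitely many sets $C^+$ are closed in $\pos(A)$, and they cover it by Lemma \ref{lem:cells}. So $x^*$ is continuous on $\pos(A)$, with image $\bigcup_CS_C$ and inverse $A$. This is (ii).
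\end{proof}

Formula \eqref{eq:key} also shows that $x^*|_{C^+}$ extends analytically to a neighborhood of $C^+$.

\begin{example}[$d=2$, $n=4$]
In Example \ref{ex:run}, the gradient of $V_{C_1}$ at $(x_1,6s,3s,2s)$ is $-(0,1,2,3)/(18s^3)$. This lies in the row span of $A$, so \eqref{eq:key} gives
\[ x^*(b)\,=\,\tfrac1{18}\,(18b_1-11b_2,\ 6b_2,\ 3b_2,\ 2b_2)\qquad\text{for }b\in C_1^+. \]
With $b=Ax$, we have $V_{C_2}-V_{C_1}=(b_2-b_1)/(x_1x_3x_4)$. The two functions agree on the fibers over the wall $b_1=b_2$, and the two patches meet in the ray through $(7,6,3,2)$.
\end{example}

\section{Patch varieties}\label{sec:4}

We now pass to Zariski closures. The set $\cX_C^\circ$ is Zariski closed in $U_C$, so
\begin{equation}\label{eq:incl}
S_C\,\subset\,X_C\,\subset\,\cX_C\qquad\text{and}\qquad S_C\,\subset\,\cX_C^\circ\,=\,\cX_C\cap U_C.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(iii)} and {\rm(iv)}]
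Since $\inte C$ is dense in $C^+$, part (i) shows that a polynomial $f$ vanishes on $X_C$ if and only if $f\circ x^*$ vanishes on $\inte C$. By \eqref{eq:key}, $x^*$ is real analytic on this connected open set. The complex-valued real analytic functions on $\inte C$ form an integral domain, by the identity theorem. Hence the ideal of $X_C$ is prime, and $X_C$ is irreducible. Moreover, $\dim X_C\geq d$, because $A\cdot X_C$ contains $\inte C$, which is Zariski dense in $\C^d$.

Let $Z$ be an irreducible component of $\cX_C$ containing $X_C$, and pick $p\in S_C$. The $m$ entries of $x_{\cF_C}^2\,B^T\nabla V_C$ are polynomials vanishing on $Z$. Their differentials at $p$ are nonzero multiples of the last $m$ rows of the Jacobian of $\Phi_C$, so they are independent. Therefore
\[ d\,\leq\,\dim X_C\,\leq\,\dim Z\,\leq\,\dim T_pZ\,\leq\,n-m\,=\,d. \]
It follows that $X_C=Z$, which proves (iii).

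By \eqref{eq:incl}, any $x\in\cX_C\cap P_b^+$ satisfies $\Phi_C(x)=(b,0)$, so it equals $x^*(b)$. As $x^*(b)\in S_C$, this proves (iv) for every set between $S_C$ and $\cX_C$. For $\SP(A)$, it follows from $Ax^*(b)=b$.
\end{proof}

\begin{remark}
Two more sets appear in \cite[Theorem 4.4]{PT}. Put weights $u_0$ and $u_i$ on the two fractions in \eqref{eq:crit}. Take either the solution set in $(x,u)$ with $x\in U_C$, or its Zariski closure, and restrict to $u=(1,\ldots,1)$. Taking the closure adds no points with $x\in U_C$. So both sets meet $U_C$ in $\cX_C^\circ$, and (iv) holds for them as well.
\end{remark}

The sum \eqref{eq:VC} also gives a degree bound. Let $n_C=|\cF_C|$, and let $\deg\cX_C$ be the sum of the degrees of the irreducible components of $\cX_C$.

\begin{proposition}\label{prop:deg}
We have $\deg X_C\leq\deg\cX_C\leq(2n_C-2m)^m$.
\end{proposition}

\begin{proof}
Fix $J\in\cV_C$. Since $A_{[n]\setminus J}$ is invertible, $\ker A$ has a basis $(h^j)_{j\in J}$ in which $h^j$ vanishes on $J\setminus\{j\}$. On $U_C$, the set $\cX_C^\circ$ is defined by the vanishing of
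\[ \langle h^j,\nabla V_C\rangle\,=\,-\sum_{I\in\cV_C}\frac{a_I}{x_I}\sum_{i\in I}\frac{h^j_i}{x_i},\qquad j\in J. \]
Multiplying by $x_{\cF_C}\,x_{\cF_C\setminus J}\,x_j$ gives a form of degree $n_C+(n_C-m)+1-(m+1)=2n_C-2m$. The components of $\cX_C$ are those components of the zero locus of these $m$ forms which meet $U_C$. By B\'ezout's inequality \cite[Example 12.3.1]{Fulton}, the degrees of all components of the zero locus sum to at most the product of the degrees of the forms. Now apply (iii).
\end{proof}

The bound in \cite[Proposition 4.5]{PT} is $(2n_C-m-1)^m$. Ours is the same for $m=1$ and smaller for $m\geq2$. For pentagons it gives $36$ in place of $49$.

\section{Future directions}\label{sec:5}

Our coordinates live on the positive orthant, and they do not detect components of $\cX_C$ that miss it. They do not settle \cite[Conjecture 4.6]{PT}, which predicts $X_C=\cX_C$ for generic $A$. Can a complex version of $\Phi_C$ be used to exclude other components?

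The remaining slices of $\Phi_C$ have a meaning too. For a cost vector $c\in\R^n$, the argument for \eqref{eq:key} shows that $c^Tx+V(x)$ is minimized on $P_b^+$ at $\Phi_C^{-1}(b,-B^Tc/\gamma)$. It would be interesting to know how the degree of the Zariski closure of such a slice depends on $c$.

\small
\begin{thebibliography}{99}

\bibitem{BN} O.~Barndorff-Nielsen. \emph{Information and Exponential Families in Statistical Theory}. Wiley, 1978.

\bibitem{BL} D.~A. Bayer and J.~C. Lagarias. The nonlinear geometry of linear programming II: Legendre transform coordinates and central trajectories. \emph{Transactions of the American Mathematical Society}, 314:527--581, 1989.

\bibitem{BCR} J.~Bochnak, M.~Coste, and M.-F. Roy. \emph{Real Algebraic Geometry}. Springer, 1998.

\bibitem{Fulton} W.~Fulton. \emph{Intersection Theory}. Springer, second edition, 1998.

\bibitem{GLX} Y.~Gao, T.~Lam, and L.~Xue. Dual mixed volume. \emph{arXiv:2410.21688}, 2024.

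\bibitem{KR} J.~Kim and S.~Reisner. Local minimality of the volume-product at the simplex. \emph{arXiv:1001.0217}, 2010.

\bibitem{MW} M.~Meyer and E.~Werner. The Santal\'o-regions of a convex body. \emph{Transactions of the American Mathematical Society}, 350(11):4569--4591, 1998.

\bibitem{PT} D.~Pavlov and S.~Telen. Santal\'o geometry of convex polytopes. \emph{arXiv:2402.18955v2}, 2024.

\bibitem{Qu} Y.~Qu. Sharp algebraic degrees of minimum polar areas and toric Sasaki--Einstein volumes. \emph{arXiv:2612.46570}.

\bibitem{SW} A.~J. Sommese and C.~W. Wampler. \emph{The Numerical Solution of Systems of Polynomials Arising in Engineering and Science}. World Scientific, 2005.

\bibitem{Warren} J.~Warren. Barycentric coordinates for convex polytopes. \emph{Advances in Computational Mathematics}, 6:97--108, 1996.

\bibitem{Ziegler} G.~M. Ziegler. \emph{Lectures on Polytopes}. Springer, 1995.

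\end{thebibliography}

\end{document}
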